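# Hereditary Second-Order Model Checking on Collapsible Pushdown Graphs

Claude

*Autonomous unpublished manuscript*

## Summary

Kartzow proved that collapsible pushdown graphs of level 2 are tree-automatic. He deduced that first-order logic with regular reachability, $L\mu$-definable predicates, modulo counting and Ramsey quantifiers is decidable on them. We extend this theorem to a second-order logic that contains the logic FSO of Kuske and Lohrey.

The extension does not follow from tree-automaticity. We show that FSO is undecidable on a fixed tree-automatic structure, which answers a question of Kartzow. We also determine exactly which first-order quantifier prefixes may follow an FSO quantifier without destroying decidability on tree-automatic structures.

## 1 Introduction

### 1.1 Collapsible Pushdown Graphs and Infinite Sets

Hague et al. [HMOS08] introduced collapsible pushdown systems as a machine model for higher-order recursion schemes. The modal $\mu$-calculus ($L\mu$) is decidable on their configuration graphs. Monadic second-order logic (MSO) is undecidable already on level 2.

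Kartzow [K11, Theorems 3.0.1 and 3.1.1] showed that the graphs of level 2 are tree-automatic. This remains true after adding regular reachability predicates and, by work of Broadbent et al. [BCOS10], $L\mu$-definable predicates. The journal version [K13] also covers $\varepsilon$-contractions. Broadbent [B14] proved that first-order logic (FO) is undecidable on level 3; see also Parys [P14]. Hence the theorem cannot be extended to higher levels, and we extend its logic instead.

The strongest version in [K11] allows modulo counting and Ramsey quantifiers. It rests on a theorem of Kartzow and Kuske: Ramsey quantifiers preserve regularity on every tree-automatic structure. The complexity of such quantifiers has since been studied by Bergsträßer et al. [BGLZ22], Klimmer et al. [KKP26], and Wang and Wang [WW26].

A Ramsey quantifier asks for an infinite set all of whose tuples have some property. For string-automatic structures much more is known. Kuske and Lohrey [KL10, Ku09] proved decidability of FSO, in which a quantified infinite relation may occur negatively anywhere in a formula. Kartzow [K11, Chapter 4] asks how much of MSO is decidable on level 2, and whether FSO is decidable on tree-automatic structures.

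### 1.2 Goal and Outline of this Paper

We obtain the following results.

1. On collapsible pushdown graphs of level 2, with all the predicates above, an extension HSO of FSO is decidable. Every relation it defines is effectively regular.
2. On tree-automatic structures, a quantifier over an infinite relation preserves regularity if it is followed by a prefix in $\exists^*\forall^*\exists^*$. For every other prefix, model checking is $\Sigma^1_1$-complete.
3. There is a tree-automatic structure whose FSO theory is equivalent to true second-order arithmetic.

Our starting point is the representation of infinite sets by combs, as in [KL10, Ru08] for strings and [K11] for trees. An automaton can decode a comb of trees that grows along a single branch. Such combs were used for co-transitive relations in [BGLZ22]. An infinite set of trees need not contain one.

We isolate a property of Kartzow's encoding, called modularity, that lets us replace a witness by an equivalent witness of this form. The property is related to Broadbent's description of level 2 by prefix rewriting on nested words [B12]. The replacement uses the composition method [S75] for a game in which Duplicator may thin out infinite moves.

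Section 2 fixes notation. Section 3 states the main results and then proves them. Section 4 lists what remains open.

## 2 Basic Definitions and Technical Results

### 2.1 Logics

We write $\exists^{(k,l)}x\,\varphi$ if the number of witnesses is finite and congruent to $k$ modulo $l$. The formula $\mathrm{Ram}^n\bar x\,\varphi$ says that some infinite set satisfies $\varphi$ on all its $n$-tuples of distinct elements.

FSO adds relation variables of arbitrary arity and formulas $\exists^{\mathrm{inf}}X\,\varphi$, read "some infinite relation $X$ satisfies $\varphi$". Here $X$ may occur only negatively in $\varphi$. Thus $\varphi$ is preserved when $X$ shrinks.

**Definition 2.1.** *Hereditary second-order logic* (HSO) extends FO with modulo counting by atoms $X\bar x$ for relation variables $X$, and by two rules.

- $\exists Y{\subseteq}X\,\varphi$ holds if some subset $Y$ of the relation $X$ satisfies $\varphi$.
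- $\mathsf HX\,\varphi$ holds if there is an infinite relation all of whose infinite subsets satisfy $\varphi$ as values of $X$. Such a relation is a *witness*.

The *rank* of a formula is defined like quantifier rank. Quantifiers over elements count $1$, the quantifier $\mathsf HX$ counts the arity of $X$, and $\exists Y{\subseteq}X$ counts $0$.

**Remark 2.2.** HSO has no polarity restriction. If $\varphi$ is preserved when $X$ shrinks, then $\mathsf HX\varphi$ is equivalent to $\exists^{\mathrm{inf}}X\varphi$. So HSO contains FSO, and hence the Ramsey quantifiers. For example,
$$\mathsf HX\,\forall y\,\exists z\,\forall x\,\big(\mathrm{Reach}(y,z)\land(Xx\to\neg\mathrm{Reach}(z,x))\big)$$
asks for an infinite set of configurations from which the system can always escape for good.

### 2.2 Trees and Automatic Structures

Fix a finite alphabet with a blank symbol. A *tree* is a labelling of $\{0,1\}^*$ with finitely many non-blank nodes, and $\mathbb T$ is the set of trees.

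A relation on $\mathbb T$ is *regular* if a deterministic bottom-up automaton recognises the convolutions of its tuples. Equivalently, and effectively so, it is MSO-definable in the full binary tree. MSO is decidable on this tree [R69].

From now on, *automatic* means tree-automatic with an injective presentation. We take all of $\mathbb T$ as the universe. The actual universe becomes a regular predicate to which formulas are relativised.

A node $e$ divides $\{0,1\}^*$ into three zones.

- The *middle zone* is the subtree at $e$.
- The *right zone* consists of the nodes extending $d1$ for some $d$ with $d0\preceq e$.
- The *left zone* is the rest.

Accordingly we write a tree as $\langle\lambda,m,\rho\rangle_e$, with *left part* $\lambda$, *middle* $m\in\mathbb T$ and *right part* $\rho$. For fixed $\lambda$ and $m$, the set of all trees $\langle\lambda,m,\rho\rangle_e$ is an *$e$-cone*. If $e\preceq e'$, every $e$-cone is contained in an $e'$-cone.

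**Definition 2.3.** An automatic structure with finitely many unary and binary relations is *modular* if the following holds for every binary relation $E$, node $e$ and left part $\lambda$. There are only finitely many sets of the forms
$$\{\rho:E(\langle\lambda,m,\rho\rangle_e,y)\}\qquad\text{and}\qquad\{\rho:E(y,\langle\lambda,m,\rho\rangle_e)\},$$
where $m$ is any non-blank tree and $y$ is any tree outside the $e$-cone given by $\lambda$ and $m$.

**Remark 2.4.** Expansion by regular unary predicates preserves modularity. String-automatic graphs are modular, since strings written along $0^*$ have blank right parts.

### 2.3 Collapsible Pushdown Graphs

We follow [K11]. A *letter* is a stack symbol $\sigma$ or a triple $(\sigma,2,\ell)$ with *link* $\ell\in\mathbb N$. On a list of words $s=w_1:\dots:w_n$ of width $|s|=n$, the operations act as follows.

- $\mathrm{push}_{\sigma,1}$ appends $\sigma$ to $w_n$, and $\mathrm{push}_{\sigma,2}$ appends $(\sigma,2,n-1)$.
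- $\mathrm{clone}_2$ duplicates $w_n$.
- $\mathrm{pop}_1$ removes the last letter, and $\mathrm{pop}_2$ removes the last word.
- $\mathrm{collapse}$ keeps the first $\ell$ words if the last letter has link $\ell$. On a letter without link it acts as $\mathrm{pop}_1$.

An operation that would produce an empty word or list is undefined. *Stacks* are the lists generated from the bottom symbol $\bot$, which is never pushed. Equivalently, each word contains $\bot$ exactly at its beginning, and every link in $w_j$ beyond the common prefix with $w_{j-1}$ equals $j-1$. Here $w_0$ is empty.

A system $\mathcal S$ has finitely many states and labelled transitions. A transition tests the state and the topmost symbol, applies an operation, and changes the state. $\mathrm{CPG}(\mathcal S)$ is the graph of reachable configurations. For a regular language $L$, $\mathrm{Reach}_L(x,y)$ says that some path from $x$ to $y$ has its label in $L$. The edge relations are special cases.

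Kartzow encodes a stack word by word. The word $w_1$ is written along left children. Suppose $w_1,\dots,w_j$ have been written, so that the path to the lexicographically last node spells $w_j$. Take the last node of this path at which the word spelled so far is the common prefix of $w_j$ and $w_{j+1}$. Give it a right child labelled by a separator, and from there write the rest of $w_{j+1}$ along left children.

Separators are skipped when spelling. Labels record whether a letter has a link, but not its value. The value is the number of lexicographically smaller separators.

We write $\mathrm{Enc}(q,s)$ for the tree with a dummy root, the encoding of $s$ at node $0$, and the state $q$ at node $1$. In [K11] the state is at the root; moving it does not affect regularity.

**Theorem 2.5** ([K11, Section 3.1], [BCOS10]). *The set of reachable configurations, every $\mathrm{Reach}_L$ and every $L\mu$-definable predicate on $\mathrm{CPG}(\mathcal S)$ are effectively regular via $\mathrm{Enc}$.*

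### 2.4 Straight Sequences

**Lemma 2.6.** *Every infinite sequence of distinct trees has a subsequence $(y_i)$ and a branch $e_0\prec e_1\prec\cdots$ with the following property. For each $j$, the trees $y_i$ with $i\ge j$ have the same left part and pairwise distinct middles at $e_j$.*

*Proof.* Start at the root. Suppose infinitely many trees have the same left part and distinct middles at $e_j$. Pass to infinitely many with the same label at $e_j$.

If these have infinitely many different subtrees at $e_j0$, make those pairwise distinct and put $e_{j+1}=e_j0$. Otherwise make them equal and put $e_{j+1}=e_j1$. Finally, diagonalise. ∎

**Definition 2.7.** A sequence of trees is *straight* if there is a branch such that, for each node $e$ on it, almost all terms agree outside the subtree at $e$.

A set $D$ of trees is *narrow* if for every node $e$ there is a finite set $S$ of trees such that each element of $D$ agrees with some element of $S$ either on the subtree at $e$ or outside it.

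Finite sets are narrow, and narrow sets are closed under subsets and finite unions. The terms of a straight sequence form a narrow set: almost all of them agree outside the subtree at $e$ if $e$ is on the branch, and on that subtree otherwise.

Let $T,T'$ be arbitrary labellings of $\{0,1\}^*$ and let $G=\{g_0\prec g_1\prec\cdots\}$ be an infinite chain. Let $\mathrm{dec}(g_i)$ be the labelling that equals $T$ outside the subtree at $g_i$, is blank on the subtree at $g_{i+1}$, and equals $T'$ elsewhere. We call $(T,T',G)$ a *code* if every $\mathrm{dec}(g_i)$ is a tree. Being a code and the relation $t=\mathrm{dec}(g)$ are MSO-definable.

**Lemma 2.8.** *For every code, $(\mathrm{dec}(g_i))_i$ is straight. Every straight sequence has a subsequence of this form.*

*Proof.* The first claim is immediate. For the second, let $T$ be the pointwise limit of the sequence and let $g_0$ be the root. Given $g_i$, choose a new, later term that agrees with $T$ outside the subtree at $g_i$. Choose $g_{i+1}\succ g_i$ on the branch, deeper than all non-blank nodes of that term. Copy the term into $T'$ between $g_i$ and $g_{i+1}$. ∎

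## 3 Main Results

We first state all results. Our main theorem is the following.

**Theorem 3.1.** *Let $\mathcal S$ be a collapsible pushdown system of level 2, and let*
$$\mathfrak G=(\mathrm{CPG}(\mathcal S),\mathrm{Reach}_{L_1},\dots,\mathrm{Reach}_{L_n},P_1,\dots,P_k)$$
*for regular languages $L_i$ and $L\mu$-definable predicates $P_i$. Every HSO formula without free relation variables defines on $\mathfrak G$ a relation that is regular via $\mathrm{Enc}$. An automaton for it is computable from the formula and the description of $\mathfrak G$. In particular, HSO model checking on these structures is decidable.*

Decidability passes to structures that are FO-interpretable in $\mathfrak G$, in any dimension. This includes $\varepsilon$-contractions. We derive the theorem from a statement about presentations.

**Theorem 3.2.** *On modular automatic structures, HSO formulas without free relation variables effectively define regular relations.*

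The proof also settles all other levels.

**Corollary 3.3.** *Consider the pushdown graphs of level $n$, either with or without collapse, expanded by the predicates of Theorem 3.1. HSO model checking on this class is decidable if and only if FO model checking is, that is, if and only if $n\le2$ or collapse is absent.*

Modularity cannot be dropped. For $\pi=Q_1\cdots Q_k\in\{\exists,\forall\}^*$, a *$\pi$-formula* has the form
$$\exists^{\mathrm{inf}}X\;Q_1y_1\cdots Q_ky_k\;\psi,$$
where $\psi$ is a positive Boolean combination of negated $X$-atoms and arbitrary FO formulas without $X$. Ramsey quantifiers correspond to $\pi\in\forall^*$.

Let $\mathfrak W$ be the automatic structure of finite subsets of $\{0,1\}^*$, with inclusion and the two successor relations on singletons.

**Theorem 3.4.**

1. *If $\pi\in\exists^*\forall^*\exists^*$, then $\pi$-formulas effectively define regular relations on every automatic structure.*
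2. *For every other $\pi$, truth of $\pi$-sentences in $\mathfrak W$ is $\Sigma^1_1$-complete, even for unary $X$.*
3. *The FSO theory of $\mathfrak W$ is many-one equivalent to true second-order arithmetic.*

Consequently, $\mathfrak W$ is not FO-interpretable in any structure $\mathfrak G$ as above. So the converse of Kartzow's automaticity theorem fails even up to interpretations.

### 3.1 Level 2 Collapsible Pushdown Graphs are Modular

Runs enter and leave a cone through a bounded number of configurations. We now make this precise.

**Proposition 3.5.** *The presentation of $\mathfrak G$ via $\mathrm{Enc}$ is modular.*

*Proof.* Fix $e$, $\lambda$ and a relation $\mathrm{Reach}_L$. If $e$ does not begin with $0$, or if $e\in01^*$, only finitely many right parts occur in encodings and we are done. So let $e=d1^k$, where $d\ne0$ begins and ends with $0$. The nodes $d$ and $e$ have the same right zone.

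Consider a non-blank $m$ whose cone $Z$ contains an encoding. The path to $d$ spells a word $va$, where $a$ is a letter and $v$ is nonempty. This word, including its links, is determined by $\lambda$ and the root label of $m$. We may therefore fix $va$ and consider only the middles that produce it.

The complement of the right zone is a lexicographically initial segment. The first non-blank node of the right zone starts a new word or holds the state. Hence $\lambda$ and $m$ encode a stack $s$ whose last word has the prefix $va$. The configurations encoded in $Z$ are those with stack $s$ or with a stack in
$$U_s=\{s:u_1:\dots:u_n\text{ a stack}\mid n\ge1,\ va\text{ is not a prefix of }u_1\}.$$
We make three observations.

*Entering.* An operation that enters $U_s$ from outside leads from $s:va$ to $s:v$. Indeed, cloning $s$ does not enter $U_s$, and deleting whole words cannot enter it. The only other possibility is to change $u_1$ while it is the last word.

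*Leaving.* An operation that leaves $U_s$ leads to $s:va$, to $s$, or to the first $\ell$ words of $s$ for a link $\ell$ occurring in $v$. Indeed, a letter of $u_i$ with link below $|s|$ is inherited from the last word of $s$, so it belongs to $v$. We call these stacks the *gates*. They are indexed by a finite set that depends only on $va$.

*Shifting.* Let another middle give the stack $s'$. Replace the initial part $s$ by $s'$ and, in the words $u_i$, add $|s'|-|s|$ to every link $\ell\ge|s|$. All links in $va$ are smaller than both $|s|$ and $|s'|$. So this is a bijection $U_s\to U_{s'}$ that preserves right parts of encodings. It commutes with the operations inside $U_s$, and it sends an exit to a gate to the exit to the corresponding gate.

Fix a finite automaton for $L$. For a state $f$ of this automaton, a system state $q$ and a gate $\gamma$, define two sets of right parts of configurations $x$ with stack in $U_s$.

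- $\mathrm{Out}(f,q,\gamma)$: some run from $x$ first leaves $U_s$ by a step to $(q,\gamma)$, and its label up to that point leads from the initial state to $f$.
- $\mathrm{In}(f,q)$: some run inside $U_s$ leads from $(q,s:v)$ to $x$, and its label leads from $f$ to a final state.

By the third observation, these sets do not depend on $m$.

Let $y\notin Z$. Cut a run from $x$ to $y$ at its first exit from $U_s$, and a run from $y$ to $x$ at its last entry. This shows that each set in Definition 2.3 arises in three steps. Take a union of Out-sets or of In-sets. Add some of the finitely many right parts that belong to the stack $s$ itself. Intersect with the right parts of reachable configurations in $Z$.

The last set depends only on the state that the automaton for the universe reaches on $m$. So there are finitely many possibilities. ∎

### 3.2 Straight Witnesses on Modular Structures

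We show that $\mathsf H$ has straight witnesses whenever the parameters are narrow. The tool is a back-and-forth equivalence on possibly infinite families of elements.

Fix $p\ge1$. Two sets have *similar size* if both are empty, both are infinite, or both are finite and nonempty with congruent sizes modulo $p$. Similarity is preserved by arbitrary disjoint unions.

**Definition 3.6.** Let $\bar a,\bar b$ be families in a structure with the same index set. Put $\bar a\approx_0\bar b$ if $a_j\mapsto b_j$ is a partial isomorphism. Put $\bar a\approx_{r+1}\bar b$ if the following hold.

- **(a)** For each $\approx_r$-class $\tau$, the sets $\{c:\bar ac\in\tau\}$ and $\{c:\bar bc\in\tau\}$ have similar size.
- **(b)** Every infinite sequence of elements has an infinite subsequence $\bar c$ such that $\bar a\bar c\approx_r\bar b\bar d$ for some $\bar d$. The same holds with $\bar a$ and $\bar b$ exchanged.

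Induction on $r$ gives the following facts. The relation $\approx_r$ survives selecting and repeating entries at the same indices on both sides. It is an equivalence, and $\approx_{r+1}$ refines it. For families inside a unary predicate $Z$, it is inherited by every reduct of the substructure induced on $Z$.

To verify (a), it suffices to give two partitions of the universe with corresponding parts of similar size, such that $\bar ac\approx_r\bar bd$ whenever $c$ and $d$ lie in corresponding parts.

**Lemma 3.7.** *Let $\bar a\approx_r\bar b$. Let $\varphi$ have rank at most $r$, with all moduli dividing $p$. If an assignment uses only entries of $\bar a$, then it satisfies $\varphi$ if and only if its image under $a_j\mapsto b_j$ does.*

*Proof.* Use induction on $\varphi$. Condition (a) handles quantifiers over elements. The partial isomorphism transports subsets of relations.

For $\mathsf HX\psi$ with $X$ of arity $n$, enumerate a witness and apply (b) to its $n$ coordinate sequences in turn. We obtain $\approx_{r-n}$-equivalent extensions of $\bar a,\bar b$ that map an infinite subset of the witness bijectively to a relation $X'$. Each infinite subset of $X'$ is the image of an infinite subset of the witness, so it satisfies $\psi$. ∎

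For a structure $\mathfrak B$ with unary and binary relations and a subset $Z$, let $\mathfrak B[Z]$ be the induced substructure on $Z$, expanded by the predicates $E(\cdot,y)$ and $E(y,\cdot)$ for all binary $E$ and all $y\notin Z$. If $Z\subseteq Z'$, then $\mathfrak B[Z'][Z]$ and $\mathfrak B[Z]$ have the same relations.

**Lemma 3.8.** *Let $(Z_i)$ be a partition of $\mathfrak B$ such that $a_j$ and $b_j$ always lie in the same part. If the subfamilies lying in $Z_i$ are $\approx_r$-equivalent in $\mathfrak B[Z_i]$ for every $i$, then $\bar a\approx_r\bar b$ in $\mathfrak B$.*

*Proof.* Let $r=0$. For $a_j,a_k$ in different parts, the added predicates give
$$E(a_j,a_k)\iff E(b_j,a_k)\iff E(b_j,b_k).$$
In the induction step, (a) follows by combining the partitions of the sets $Z_i$. For (b), pass to a subsequence that either lies in a single part or has its terms in distinct parts. In the first case use (b) in that part. In the second, answer each term by (a) in its own part. The induction hypothesis then applies. ∎

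Now let $\mathfrak A$ be modular, and fix $e$ and $\lambda$. Identify each cone $Z$ with left part $\lambda$ and non-blank middle $m$ with the set of right parts. Then:

> $(\ast)$ Up to naming and repetition of predicates, only finitely many structures $\mathfrak A[Z]$ occur, and each has finitely many relations.

For the added predicates, this is modularity. The induced relations depend on $m$ only through the states that their automata reach on $m$ or $m\otimes m$.

The added predicates are regular, being definable with a parameter. So the expansion $\mathfrak A^Z$ of $\mathfrak A$ by $Z$ and these predicates is modular. For families in $Z$, equivalence in $\mathfrak A^Z$ implies equivalence in $\mathfrak A[Z]$.

We next show that $\approx_r$ has finite index on tuples of fixed length. The induction requires a more general statement.

An *$(h,k)$-frame* consists of $h$ pairwise incomparable nodes, called *holes*, and $k$ trees $C_1,\dots,C_k$ that are blank on the subtrees at the holes. Write $C[\bar t]$ for the result of inserting $\bar t\in\mathbb T^h$ at the holes. We identify a frame with the family of all $C_j[\bar t]$, indexed by the pairs $(j,\bar t)$.

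**Lemma 3.9.** *In a modular structure, $\approx_r$ has finite index on $(h,k)$-frames.*

*Proof.* We use induction on $r$, for all modular structures and all $h,k$.

For $r=0$, consider the automaton of a binary relation or of equality. The convolution $C_j\otimes C_{j'}$ induces a map from the states at the holes to the state at the root. These maps, and their analogues for unary relations, determine the $\approx_0$-class. There are finitely many of them.

For the step, the *profile* of an $(h,k)$-frame $F$ records two things.

- For each $\approx_r$-class $\sigma$ of $(h,k+1)$-frames, it records the size of $\{C:(F,C)\in\sigma\}$ up to similarity.
- It records the $\approx_r$-classes of the $(h+1,k+1)$-frames obtained from $F$ by adding a hole and a tree.

There are finitely many profiles. We show that frames $F,F'$ with equal profiles satisfy $F\approx_{r+1}F'$.

Every tree has a unique form $C[\bar t]$ with respect to the holes of $F$. The sets $\{C[\bar t]:(F,C)\in\sigma\}$, indexed by $(\sigma,\bar t)$, and their counterparts for $F'$ prove (a).

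For (b), let $(y_i)$ be a sequence. A constant subsequence is handled by (a). Otherwise apply Lemma 2.6. If the branch passes through a hole of $F$, call this hole $e$ and put $G=F$. If not, choose $e$ on the branch deeper than all holes and non-blank nodes of $F$, and let $G$ be $F$ with the additional hole $e$. The family $F$ is a subfamily of $G$.

After thinning, the $y_i$ have a common left part and distinct non-blank middles at $e$. Their $e$-cones $Z_i$ are disjoint. By $(\ast)$ we may assume that changing the middle identifies all structures $\mathfrak A[Z_i]$. Let $Z$ be one of these cones.

Write $y_i=D_i[\bar t_i]$ with respect to the holes of $G$. The $D_i$ agree outside the right zone of $e$. Apply the induction hypothesis to $\mathfrak A^Z$. After thinning again, we have
$$(G,D_i)\approx_r(G,D)\quad\text{in }\mathfrak A^Z$$
for all $i$, where $D$ is one of the $D_i$.

Restrict both families to their entries in $Z$, which have the same indices. Then change the middle to that of $y_i$. This maps the entries of $G$ in $Z$ onto the entries $G|_{Z_i}$ of $G$ in $Z_i$, and yields
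$$(G|_{Z_i},\,y_i)\approx_r(G|_{Z_i},\,D[\bar t_i])\quad\text{in }\mathfrak A[Z_i].$$
Apply Lemma 3.8 to the $Z_i$ and the complement of their union. We obtain $(G,(y_i)_i)\approx_r(G,(D[\bar t_i])_i)$.

Since the profiles agree, $F'$ has a corresponding extension $(G',D')\approx_r(G,D)$. Selecting entries gives
$$(F,(y_i)_i)\approx_r(F,(D[\bar t_i])_i)\approx_r(F',(D'[\bar t_i])_i).$$
This proves (b). ∎

**Corollary 3.10.** *Given $e,\lambda,k,r$, there is an equivalence of finite index on $k$-tuples of right parts such that equivalent tuples are $\approx_r$-equivalent in $\mathfrak A[Z]$ for every $e$-cone $Z$ with left part $\lambda$ and non-blank middle.*

*Proof.* By $(\ast)$, finitely many cones represent all cases. For each of them apply Lemma 3.9 with $h=0$ to $\mathfrak A^Z$, and intersect the resulting equivalences. ∎

We can now straighten a sequence, one level of its branch at a time.

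**Lemma 3.11.** *Let the entries of $\bar a$ form a narrow set, and let $r\in\mathbb N$. Every infinite sequence has a subsequence $\bar y$ such that $\bar a\bar y\approx_r\bar a\bar z$ for a straight sequence $\bar z$.*

*Proof.* Constant sequences are straight. So assume that $(y_i)$ and $(e_j)$ are as in Lemma 2.6. Let $Z_{j,i}$ be the $e_j$-cone of $y_i$.

For $y,y'\in Z$, write $y\sim_Z y'$ if $(\bar a|_Z,y)\approx_r(\bar a|_Z,y')$ in $\mathfrak A[Z]$. By Lemma 3.8, $y\sim_Zy'$ implies $y\sim_{Z'}y'$ whenever $Z\subseteq Z'$.

We construct infinite sets $J_0\supseteq J_1\supseteq\cdots$ with $\min J_j\ge j$, and right parts $\rho_j$ at $e_j$, each extending the previous one. Let $y_i^j$ be $y_i$ with its right part at $e_j$ replaced by $\rho_j$. We maintain
$$y_i\sim_{Z_{j,i}}y_i^j\qquad(i\in J_j).$$
For $j=0$ the right zone is empty and there is nothing to do.

Suppose $J_j$ and $\rho_j$ are given. Then $y_i\sim_{Z_{j+1,i}}y_i^j$ for $i\in J_j$. The cones $Z_{j+1,i}$ with $i>j$ have a common left part and distinct middles. By narrowness there is a finite set $P$ such that, for almost all $i$, all entries of $\bar a$ in $Z_{j+1,i}$ have their right part in $P$.

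Apply Corollary 3.10 at $e_{j+1}$ to the tuples formed by $P$ and the right part of $y_i^j$. Let $J_{j+1}\subseteq J_j$ be an infinite set of indices $i>j$ as above, with non-blank middles, on which these tuples are equivalent. Let $\rho_{j+1}$ be the right part at $e_{j+1}$ of one $y_i^j$ with $i\in J_{j+1}$. It extends $\rho_j$, and $y_i^j\sim_{Z_{j+1,i}}y_i^{j+1}$ for all $i\in J_{j+1}$. This completes the step.

Choose $i_0<i_1<\cdots$ with $i_j\in J_j$, such that the middle of $y_{i_j}$ at $e_j$ differs from those of all earlier $y_{i_l}$. All members of $Z_{l,i_l}$ have the same subtree at $e_j$ for $l<j$. Hence the cones $Z_{j,i_j}$ are pairwise disjoint.

Put $z_j=y_{i_j}^j$. Lemma 3.8 gives $\bar a(y_{i_j})_j\approx_r\bar a(z_j)_j$. For $l\ge j$, all $z_l$ have the same left part and the right part $\rho_j$ at $e_j$. Thus $(z_j)$ is straight. ∎

**Proposition 3.12.** *Suppose $\mathsf HX\varphi$ holds in a modular structure under an assignment whose elements, including those occurring in relations, form a narrow set. Then it has a witness $\{(z_i^1,\dots,z_i^n):i\in\mathbb N\}$ in which each coordinate sequence $\bar z^\ell$ is straight.*

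*Proof.* Let $\varphi$ have rank $r$, and let $p$ be a multiple of its moduli. Let $\bar a$ list the elements of the assignment. Enumerate a witness without repetition, with coordinate sequences $\bar y^1,\dots,\bar y^n$. Thinning all sequences simultaneously, we construct straight $\bar z^1,\dots,\bar z^\ell$ with
$$\bar a\bar y^1\cdots\bar y^\ell\approx_{r+n-\ell}\bar a\bar z^1\cdots\bar z^\ell .$$
For the step, condition (b) provides a partner for a subsequence of $\bar y^{\ell+1}$. Lemma 3.11 straightens this partner over the narrow family $\bar a\bar z^1\cdots\bar z^\ell$.

At $\ell=n$, Lemma 3.7 shows that every infinite subset of the new relation satisfies $\varphi$. ∎

### 3.3 Reduction to Monadic Second-Order Logic

Each coordinate of a witness now has a code. However, the coordinates may grow along different branches, and MSO cannot match two branches. We remove this obstacle by rearranging the underlying tree.

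A *tree structure* is a nonempty prefix-closed subset of $\{0,1\}^*$ with its two successor relations and finitely many unary predicates. Let $\mathrm{MSO}(\mathsf H)$ extend HSO by set variables with unrestricted quantification, and by modulo counting quantifiers over tuples of finite sets.

**Proposition 3.13.** *For every $\mathrm{MSO}(\mathsf H)$ formula whose free variables are element or set variables, one can compute an MSO formula that is equivalent to it on all tree structures.*

*Proof.* We use induction on the nesting depth of $\mathsf H$, and then on length. We treat free variables as unary predicates. Only counting quantifiers and $\mathsf H$ need an argument.

*Counting.* We use the usual argument from [Ru08] and [K11, Section 2.5]. Let $\theta(\bar Y)$ be an MSO formula of rank $q$. It has finitely many solutions in finite sets exactly if they all lie in one finite prefix-closed set $F$.

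For a node $u$ and a rank-$q$ type $\tau$, count the choices of $\bar Y$ within $F$ and the subtree at $u$ that give this subtree type $\tau$. Outside $F$, these numbers are determined by the MSO-definable type obtained with $\bar Y$ empty. Inside $F$, they are computed from the label of $u$ and the numbers at its children. Thus MSO can guess and verify their residues.

*The quantifier $\mathsf H$.* Consider $\mathsf HM\psi$ with $M$ of arity $n$. Let $\psi^\circ(M)$ say that all infinite subsets of $M$ satisfy $\psi$. It has the same $\mathsf H$-depth as $\psi$. We have to express that some infinite $M$ satisfies $\psi^\circ$, and we may thin $M$ freely.

A *ladder* consists of $k$ chains $G_c=\{g_1^c\prec g_2^c\prec\cdots\}$, where $1\le k\le n$ and the first elements are pairwise incomparable and different from the root. The block $B_i^c$ is the subtree at $g_i^c$ minus the subtree at $g_{i+1}^c$. The remaining nodes form the block $B_0$.

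The ladder *carries* $M=\{\bar u_1,\bar u_2,\dots\}$ if each coordinate $\ell$ is either a constant in $B_0$, or has a chain $c(\ell)$ with $u_i^\ell\in B_i^{c(\ell)}$ for all $i$. At least one coordinate must be of the second kind. Then $M$ is determined by the ladder, the partial map $c$, and the projections $P_1,\dots,P_n$ of $M$.

Every infinite relation has an infinite subset carried by a ladder. By König's lemma, thin it so that each coordinate is constant or converges to a branch. Then alternately choose nodes $g_i^c$ on the distinct limit branches and a tuple $\bar u_i$ below them.

Fix $k$ and $c$. Label the nodes additionally by the sets $G_b$ and $P_\ell$. Also mark, for each $b\le k$ and $\delta\in\{0,1\}$, the nodes whose $\delta$-child lies in $G_b$. Form a tree structure $T^\sharp$ on the same nodes by concatenating the blocks in the order
$$B_0,\;B_1^1,\dots,B_1^k,\;B_2^1,\dots,B_2^k,\;\dots$$
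Each block is attached at the child position vacated in its predecessor. In $B_0$ we use the position vacated by $g_1^1$.

The original tree and $M$ are MSO-definable in $T^\sharp$, as follows.

- Edges inside blocks are unchanged, and $B_0$ consists of the nodes without an ancestor in $G_1$. Here a node counts as its own ancestor.
- The old $G_b$-child of a marked node is the first element of $G_b$ if the node is in $B_0$. Otherwise it is the first element of $G_b$ strictly below the node.
- Two nodes outside $B_0$ have the same block index $i$ exactly if they have the same last ancestor in $G_1$.

Subsets of $M$ can be represented by subsets of one non-constant projection. Therefore $\psi^\circ(M)$ translates to an $\mathrm{MSO}(\mathsf H)$ sentence about $T^\sharp$, with the $\mathsf H$-depth of $\psi$. By induction it is equivalent to a computable MSO sentence $\theta$. Let $q$ be the rank of $\theta$.

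Call the data *uniform of type* $(\tau_0,\dots,\tau_k)$ if the labelled block $B_0$ has rank-$q$ type $\tau_0$ and every $B_i^b$ has type $\tau_b$. Uniformity can always be achieved by thinning. To see this, colour a pair $i<i'$ by the types of the $k$ regions between $g_i^b$ and $g_{i'}^b$, labelled as blocks carrying only $\bar u_i$. Then apply Ramsey's theorem.

For uniform data, the truth of $\theta$ in $T^\sharp$ depends only on $(\tau_0,\dots,\tau_k)$. This is the composition theorem for MSO [S75]: Duplicator plays the rank-$q$ game block by block. The concatenations of blocks with prescribed types form an MSO-definable class. So Rabin's theorem decides which tuples of types make $\theta$ true.

Hence $\mathsf HM\psi$ is equivalent to a finite disjunction, over $k$, $c$ and these tuples of types, of the statements "there are sets $G_b$ and $P_\ell$ that form uniform data of this type". Each statement imposes conditions on the chains separately, and is expressible in MSO on the original tree. ∎

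*Proof of Theorem 3.2.* We translate HSO into $\mathrm{MSO}(\mathsf H)$ over the full binary tree. An element is represented by a tuple of finite sets. An $n$-ary relation $X$ is represented by $n$ codes, with chains $G_1,\dots,G_n$, and a relation $M_X\subseteq G_1\times\dots\times G_n$ on which coordinatewise decoding is injective. The value of $X$ is the image of $M_X$.

Atoms, connectives and quantifiers over elements translate directly. The quantifier $\exists Y{\subseteq}X$ becomes $\exists M_Y{\subseteq}M_X$, with the same codes. The formula $\mathsf HX\varphi$ becomes
$$\exists\,\text{codes}\;\;\mathsf HM_X\,\big(M_X\subseteq G_1\times\dots\times G_n\ \land\ \text{decoding is injective on }M_X\ \land\ \varphi^*\big),$$
where $\varphi^*$ is the translation of $\varphi$.

We prove correctness for all represented assignments by induction. Only $\mathsf H$ needs attention. A witness for the translation decodes to a witness for $\mathsf HX\varphi$, because decoding matches their infinite subsets.

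Conversely, a represented assignment uses a narrow set of elements. Proposition 3.12 provides a witness with straight coordinates. Applying Lemma 2.8 to the coordinates in turn gives an infinite subset that has a representation. This subset is again a witness.

Finally, Proposition 3.13 turns the translation into an MSO formula, and hence into an automaton. ∎

*Proof of Theorem 3.1.* Combine Theorem 2.5, Proposition 3.5 and Theorem 3.2. ∎

*Proof of Corollary 3.3.* Without collapse, the graphs are effectively MSO-interpretable in tree structures whose MSO theories are uniformly decidable [CW03]. The additional predicates are MSO-definable, so Proposition 3.13 applies. With collapse, Theorem 3.1 covers $n\le2$, and FO is undecidable for $n\ge3$ [B14]. ∎

### 3.4 The Decidable Prefixes on Tree-Automatic Structures

Without modularity we cannot straighten witnesses. For the prefixes in Theorem 3.4(1), we show that a witness without a straight subsequence reduces to a Ramsey condition. We use the following result.

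**Theorem 3.14** (Kartzow and Kuske [K11, Section 3.4]). *On automatic structures, FO formulas with Ramsey quantifiers of arbitrary arity effectively define regular relations.*

We also need a variant of a classical fact about kernels of intersecting families; see [AF87].

**Lemma 3.15.** *Let $\mathcal I,\mathcal O$ be families of sets of size at most $b\ge1$, such that every $I\in\mathcal I$ meets every $O\in\mathcal O$. There is a set $W$ of size at most $b^{b+1}$ that meets all the intersections $I\cap O$.*

*Proof.* The family $\mathcal O$ has at most $b^b$ minimal transversals of size at most $b$. Indeed, each is found by repeatedly taking the first set not yet met and branching on its elements. Let $W$ be their union. Every $I\in\mathcal I$ contains one of them. ∎

*Proof of Theorem 3.4(1).* Initial existential quantifiers commute with $\exists^{\mathrm{inf}}X$. So consider $\exists^{\mathrm{inf}}X\,\chi(\bar x,X)$, where
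$$\chi=\forall\bar y\,\exists\bar z\;\bigvee_j\Big(\theta_j(\bar x,\bar y,\bar z)\land\bigwedge_{t\in T_j}\neg Xt\Big).$$
Each $\theta_j$ is regular and each $T_j$ is a finite set of tuples of variables. We identify tuples of trees with their convolutions, so that $X$ is a set of trees.

Let $b\ge1$ bound the sizes of the $T_j$. Let $N$ be the total number of states of deterministic automata for the $\theta_j$, and put $K=Nb^{b+1}+1$.

Call a set *split at $e$* if any two of its elements differ both on the subtree at $e$ and outside it. Every infinite set contains an infinite split set or a straight sequence of distinct trees. To see this, apply Lemma 2.6. If infinitely many right parts occur at some $e_j$, thin to a set that is split at $e_j$. Otherwise make the right parts at each $e_j$ eventually constant by diagonalising.

Since $\chi$ is preserved when $X$ shrinks, it suffices to look for these two kinds of witnesses. By Lemma 2.8, the existence of a straight witness is an MSO-definable property of $\bar x$.

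*Claim.* If an infinite set $X$ is split at $e$ and all its $K$-element subsets satisfy $\chi$, then $X$ satisfies $\chi$.

Suppose that $\chi$ fails for $X$ at $\bar y$. For each $j$, classify the tuples $\bar z$ satisfying $\theta_j(\bar x,\bar y,\bar z)$ by the state of the automaton at $e$. There are at most $N$ classes in total. Fix one of them. Writing $t(\bar z)$ for the value of $t$, put
$$I(\bar z)=\{(t,u)\in T_j\times X: t(\bar z)\text{ agrees with }u\text{ on the subtree at }e\},$$
$$O(\bar z)=\{(t,u)\in T_j\times X: t(\bar z)\text{ agrees with }u\text{ outside that subtree}\}.$$
Both sets have size at most $b$, since $X$ is split.

Let $\bar z,\bar z'$ be in the class. Let $\bar z''$ agree with $\bar z$ on the subtree at $e$ and with $\bar z'$ outside it. Then $\bar z''$ satisfies $\theta_j$. Since $\chi$ fails at $\bar y$, some $t(\bar z'')$ with $t\in T_j$ lies in $X$. Hence $I(\bar z)$ meets $O(\bar z')$.

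Lemma 3.15 gives a set $W$ of at most $b^{b+1}$ pairs that meets every $I(\bar z)\cap O(\bar z)$. So for each $\bar z$ in the class, some $t(\bar z)$ is a second component of a pair in $W$. Collecting these components over all classes gives fewer than $K$ elements of $X$ for which $\chi$ already fails at $\bar y$. It then fails for a $K$-element subset. This proves the claim.

A split witness therefore exists exactly if
$$\exists e\;\mathrm{Ram}^Ku_1\dots u_K\;\big(\{u_1,\dots,u_K\}\text{ is split at }e\ \land\ \chi(\bar x,\{u_1,\dots,u_K\})\big).$$
Representing $e$ by a tree with one marked node, this is a formula over an automatic structure. Theorem 3.14 completes the proof. ∎

### 3.5 Undecidability of FSO on Tree-Automatic Structures

An infinite set of trees can supply the rows of a grid. We use this to simulate Turing machines in $\mathfrak W$. Note that FO over $\mathfrak W$ is weak MSO over the binary tree.

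We read the node $1^c0^h1^\gamma$, with $h,\gamma\ge1$, as the *cell* in column $c$ at depth $h$ with label $\gamma$.

A *row* is a set with exactly one labelled cell in each of the columns $0,\dots,n$, for some $n$, and no other nodes. It uses two labels, read as bits, and its last bit is $1$. For rows, put $x<x'$ if $x'$ has more columns than $x$ and, in each column of $x$, has a deeper cell with the same bit. The FO formula $\mathrm{Cmp}(x,x')$ says that $x,x'$ are rows that are equal or comparable.

A *staircase* is an infinite set $X$ whose elements pairwise satisfy $\mathrm{Cmp}$. The bit strings of its rows are prefixes of a sequence $\xi_X\in\{0,1\}^\omega$ with infinitely many ones. Every such sequence arises from a staircase.

Fix a Turing machine. As usual, its accepting computations are described by rectangular tilings with a finite set of tiles, which we use as labels. The following conditions are FO-definable in $\mathfrak W$.

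- $\mathrm{Pic}(y)$: the set $y$ consists of cells with one tile each and occupies the columns $0,\dots,w$ for some $w$. Consecutive cells in a column match vertically. The topmost cells spell an initial configuration, the lowest cells spell an accepting one, and the outer columns satisfy the border conditions.
- $\mathrm{Cell}(u,y)$: $u$ is a singleton contained in $y$.
- $\mathrm{Good}(y,u,x)$: $x$ is a row with at least the columns of $y$. Ignoring labels, its cells in these columns are cells of $y$ and include $u$. The tiles that $y$ places on them match horizontally.

Let $X$ be a staircase. Suppose that $\mathrm{Pic}(y)$ holds and each cell $u$ of $y$ satisfies $\mathrm{Good}(y,u,x)$ for some $x\in X$. Then the cells of $y$ form a union of rows of $X$, truncated at column $w$. These rows are disjoint and appear in the same order in every column. So $y$ is an accepting tiling. Conversely, every accepting tiling can be laid out in this way on sufficiently wide rows of $X$.

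Consider the $\forall\exists\forall$-formula
$$\begin{aligned}\Phi=\exists^{\mathrm{inf}}X\,\forall y\,\exists u\,\forall x\,\Big[&\big(\neg Xx\lor\neg Xy\lor\mathrm{Cmp}(x,y)\big)\\&\land\Big(\neg\mathrm{Pic}(y)\lor\big(\mathrm{Cell}(u,y)\land(\neg Xx\lor\neg\mathrm{Good}(y,u,x))\big)\Big)\Big].\end{aligned}$$
It says that there is a staircase on which no accepting tiling can be laid out.

*Proof of Theorem 3.4(2).* Every $\pi\notin\exists^*\forall^*\exists^*$ contains $\forall\exists\forall$ as a subsequence. Using dummy quantifiers, it suffices to treat this prefix. Membership in $\Sigma^1_1$ holds because $\mathfrak W$ is computable.

Take a standard enumeration of the primitive recursive subtrees of $\mathbb N^*$. By Kleene's normal form theorem, it is $\Sigma^1_1$-complete to decide whether the $n$-th tree has an infinite path. Let the machine accept $(n,v)$ exactly if $v=0^{a_1}1\cdots0^{a_k}1$ and $(a_1,\dots,a_k)$ is not in the $n$-th tree.

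Add to $\mathrm{Pic}$ that the first input is $n$, in unary. Add to $\mathrm{Good}$ that the second input is a prefix of the bit string of $x$. Then $\Phi$ says that, for some staircase $X$, no prefix $v$ of $\xi_X$ makes $(n,v)$ accepted. This holds exactly if the $n$-th tree has an infinite path. ∎

*Proof of Theorem 3.4(3).* The FSO theory of a computable structure reduces to second-order arithmetic. For the converse, represent $n$ by the singleton $\{1^n\}$.

Take a machine accepting the graph of addition or of multiplication. Let $\mathrm{Pic}$ compare its unary inputs with three free element variables. Then $\neg\Phi$ defines that graph, and it has no free relation variables.

Represent $S\subseteq\mathbb N$ by a staircase $X$ such that $n\in S$ if and only if $\xi_X(2n)=1$. For a bit $\beta$, the statement $\xi_X(2n)=\beta$ is expressed by
$$\forall x\,\big(\neg Xx\lor x\text{ has no column }2n\lor x\text{ has bit }\beta\text{ in column }2n\big).$$
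Thus both $n\in S$ and $n\notin S$ are expressible with $X$ negative, and so is the property of being a staircase.

Write $\forall S$ as $\neg\exists S\neg$, and translate $\exists S$ by $\exists^{\mathrm{inf}}X$ restricted to staircases. Within its scope, replace positive occurrences of $n\in S$ by $\xi_X(2n)=1$. Replace negative occurrences by the negation of $\xi_X(2n)=0$. The result is an FSO sentence with the same truth value. ∎

## 4 Conclusions

We have extended Kartzow's theorem on level 2 collapsible pushdown graphs from Ramsey quantifiers to HSO. Among the levels of the pushdown hierarchies, with or without collapse, HSO is decidable exactly where FO is. On arbitrary tree-automatic structures, the theorem of Kartzow and Kuske extends to the prefixes $\exists^*\forall^*\exists^*$ and to no others.

Several questions remain. We do not claim that HSO is a maximal decidable logic on level 2, so Kartzow's question about the largest decidable fragment of MSO is answered only in part. We have also not analysed the complexity of our algorithm. It is necessarily nonelementary, as already for FO [K11]. Finally, modularity is sufficient for decidability of FSO, and it would be interesting to characterise the tree-automatic structures on which FSO is decidable.
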